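\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cO{{\mathcal O}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}
\title[Equality and stability for mixed multiplicities]{Equality and stability for mixed multiplicities of filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Noetherian local ring of dimension $d\ge 2$. Rees's multiplicity theorem and the Teissier Rees Sharp Katz theorem on the Minkowski equality are known to extend to filtrations of $R$ by $m_R$-primary ideals. We extend them further, to mixed multiplicities, and we make them quantitative, with no assumption on the ring or on the filtrations.

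We show that equality holds in the reverse Alexandrov Fenchel inequality for $\cI$, $\cJ$ and $d-2$ further filtrations if and only if $\cI$ and $\cJ$ are proportional on a subset of a compactified space of valuations which depends only on the further filtrations. We prove a Rees theorem of the same form, and we characterize equality in each single inequality $e_i^2\le e_{i-1}e_{i+1}$. For ideals, the criteria are stated in terms of dimensions of centers of valuations on blowups.

We also determine the optimal improvement of the Minkowski inequality as a function of the asymmetry of the two filtrations. The deficit is at least an explicit constant times the square of the asymmetry, and the constant is sharp in a power series ring.
\end{abstract}

\maketitle

\section{Introduction}

Mixed multiplicities of $m_R$-primary ideals in a Noetherian local ring $R$ go back to Bhattacharya \cite{Bh}, Rees \cite{R1} and Risler and Teissier \cite{T1}; an account can be found in \cite[Chapter 17]{HS}. They were extended to filtrations which need not be Noetherian by Cutkosky, Sarkar and Srinivasan \cite{CSS}, to graded families by Cid-Ruiz and Monta\~no \cite{CRM}, and to graded families in an arbitrary Noetherian local ring by Cutkosky \cite{C3}. This article is about the inequalities between these numbers. We ask when they are equalities, and how far from equality they are in the remaining cases.

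Throughout, $R$ is a Noetherian local ring of dimension $d\ge 2$.

\begin{Definition}
By a filtration we mean a sequence $\cI=\{I_n\}_{n\in\NN}$ of ideals such that $I_0=R$, $I_n$ is $m_R$-primary for $n>0$, $I_{n+1}\subset I_n$ and $I_iI_j\subset I_{i+j}$. The mixed multiplicity of filtrations $\cI(1),\ldots,\cI(d)$ is
$$
e_R(\cI(1),\ldots,\cI(d))=\lim_{n\rightarrow\infty}\frac{e_R(I(1)_n,\ldots,I(d)_n)}{n^d}.
$$
\end{Definition}

We write $\cI^{[i]}$ for $\cI$ repeated $i$ times and put $e_R(\cI)=e_R(\cI^{[d]})$. An $m_R$-primary ideal is identified with the filtration of its powers. This definition is the one in \cite{C3}. It agrees with the definition by lengths used in \cite{CSS} and \cite{C1} when the nilradical $N(\hat R)$ of the completion has dimension less than $d$, by the volume $=$ multiplicity formula \cite[Theorem 1.2]{C3}.

The following inequalities are due to Teissier \cite{T1}, \cite{T2} and Rees and Sharp \cite{RS} in the case of ideals.

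\begin{Theorem}\label{ThmMI}(Minkowski inequalities, \cite[Theorem 6.3]{CSS}, \cite[Theorem 1.13]{C3}) Let $\cI$ and $\cJ$ be filtrations, and let $e_i=e_R(\cI^{[i]},\cJ^{[d-i]})$. Then
\begin{enumerate}
\item[1)] $e_i^2\le e_{i-1}e_{i+1}$ for $1\le i\le d-1$,
\item[2)] $e_ie_{d-i}\le e_0e_d$ for $0\le i\le d$,
\item[3)] $e_i^d\le e_d^{\,i}e_0^{d-i}$ for $0\le i\le d$,
\item[4)] $e_R(\cI\cJ)^{\frac1d}\le e_R(\cI)^{\frac1d}+e_R(\cJ)^{\frac1d}$, where $\cI\cJ=\{I_nJ_n\}$.
\end{enumerate}
\end{Theorem}

In a formally equidimensional ring, Rees \cite{R1} proved that nested ideals of equal multiplicity have the same integral closure. In such a ring, Teissier \cite{T3}, Rees and Sharp \cite{RS} and Katz \cite{Ka} proved that ideals which give equality in 4) have powers with the same integral closure. Cutkosky \cite[Theorems 3.5 and 5.9]{C1} established the first theorem for divisorial filtrations of an excellent local domain, and the second for divisorial filtrations in dimension two. He treated bounded filtrations in all dimensions in \cite{C2}. Blum, Liu and Qi \cite{BLQ} then treated arbitrary filtrations of an analytically irreducible ring, and the assumption on the ring was removed in \cite{C3}. Let $V(R)$ be the set of $m_R$-valuations of $R$, and let $v(\cI)=\inf_n v(I_n)/n$ for $v\in V(R)$. The outcome of this work can be stated as follows.

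\begin{Theorem}\label{ThmKnown}(\cite[Theorem 1.4 and Corollary 1.5]{BLQ}, \cite[Theorems 1.12 and 1.16]{C3})
\begin{enumerate}
\item[1)] If $\cJ\subset\cI$, then $e_R(\cI)=e_R(\cJ)$ if and only if $v(\cI)=v(\cJ)$ for all $v\in V(R)$.
\item[2)] Equality holds in 4) of Theorem \ref{ThmMI} if and only if $e_R(\cJ)^{\frac1d}v(\cI)=e_R(\cI)^{\frac1d}v(\cJ)$ for all $v\in V(R)$.
\end{enumerate}
\end{Theorem}

Theorem \ref{ThmKnown} leaves three questions open. It does not cover mixed multiplicities in which some arguments are held fixed. It does not decide when a single one of the inequalities 1) is an equality, which can happen without $\cI$ and $\cJ$ being proportional (Example \ref{Ex}). Finally, it gives no estimate when equality almost holds. We answer all three.

In Section \ref{Sec2}, we extend the functions $\phi_{\cI}(v)=v(\cI)/v(m_R)$ continuously to a compactification $\Omega$ of $V(R)$. To a tuple $\cK$ of $r\le d-1$ filtrations we attach a closed set $\Sigma(\cK)\subset\Omega$, which is all of $\Omega$ when $r=0$. If $\cK=(K_1,\ldots,K_r)$ consists of ideals, then by Proposition \ref{PropIdeals}, $\Sigma(\cK)$ is the closure of the set of $v\in V(R)$ such that, for every nonempty $S\subset\{1,\ldots,r\}$, the center of $v$ on the blowup of $\prod_{j\in S}K_j$ has dimension at least $|S|$.

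In Theorem \ref{ThmRees}, we prove Rees's theorem for mixed multiplicities: if $\cJ\subset \cI$ and $s=d-r$, then
$$
e_R(\cI^{[s]},\cK)=e_R(\cJ^{[s]},\cK)\quad\mbox{if and only if}\quad \phi_{\cI}=\phi_{\cJ}\mbox{ on }\Sigma(\cK).
$$
This comes from a sharp lower bound for the difference of the two sides, Theorem \ref{ThmMain}, on which all of our other results rest. (A different theorem of Rees, on joint reductions, is extended to graded families in \cite{FJ}.)

In Theorem \ref{ThmAF}, we show that when $r=d-2$, equality holds in the reverse Alexandrov Fenchel inequality
$$
e_R(\cI,\cJ,\cK)^2\le e_R(\cI,\cI,\cK)\,e_R(\cJ,\cJ,\cK)
$$
if and only if $\phi_{\cI}$ and $\phi_{\cJ}$ are linearly dependent on $\Sigma(\cK)$. For the inequalities 1) of Theorem \ref{ThmMI}, the condition splits into one condition for each filtration. We show in Theorem \ref{ThmTeissier} that if $e_i>0$, then $e_i^2=e_{i-1}e_{i+1}$ if and only if there exists $c>0$ such that
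$$
\phi_{\cI}\ge c\,\phi_{\cJ}\mbox{ on }\Sigma(\cI^{[i-1]})\quad\mbox{and}\quad \phi_{\cI}\le c\,\phi_{\cJ}\mbox{ on }\Sigma(\cJ^{[d-i-1]}).
$$
We have not found this criterion in the literature even for ideals in a regular local ring. Its form for ideals is Corollary \ref{CorIdeals}.

In Section \ref{Sec5}, we prove stability. Rescale $\cI$ and $\cJ$ so that $e_R(\cI)=e_R(\cJ)=1$, let $\cI\vee\cJ$ be the smallest filtration containing both, and define the asymmetry to be $A=1-e_R(\cI\vee\cJ)$. Theorem \ref{ThmStab} and Proposition \ref{PropOpt} give the best upper bounds for $e_i$ and for $e_R(\cI\cJ)$ which hold in all rings of dimension $d$, for every value of $A$. In particular,
\begin{equation}\label{eqIntro}
e_i\le 1-\frac{2i(d-i)}{d^2}A^2\quad\mbox{and}\quad e_R(\cI\cJ)\le 2^d\left(1-\frac{d-1}{2d}A^2\right),
\end{equation}
and neither constant can be improved, even in a power series ring. The same bounds hold, with $s$ in place of $d$, in the presence of a fixed tuple $\cK$. Both parts of Theorem \ref{ThmKnown} are recovered without the use of Okounkov bodies.

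There is one limitation. When $\cK$ contains non Noetherian filtrations, we know $\Sigma(\cK)$ only through its definition by supports of measures. We do not give a description of it in that case which is free of multiplicities.

Our measures are a version of the degree functions of Rees \cite{R2} and of the Monge-Amp\`ere measures on valuation spaces of Boucksom, Favre and Jonsson \cite{BFJ}. The proof of Theorem \ref{ThmMain} is modeled on the comparison principle of Bedford and Taylor \cite{BT} and its strengthening by Xing \cite{X}. The form of the equality criteria is suggested by convex geometry: the theorems of Favard and Bol and the conjectures of Schneider \cite[Section 7.6]{Sch}, the solution for polytopes by Shenfeld and van Handel \cite{SvH}, and the recent characterization for arbitrary convex bodies in \cite{AF}. Mixed multiplicities of monomial filtrations are mixed volumes of coconvex bodies \cite{KK}, \cite{KT}, so in the monomial case Section \ref{Sec4} should be compared with those works. The inequalities (\ref{eqIntro}) are analogues of the stability theorem of Figalli, Maggi and Pratelli \cite{FMP}, and distances between filtrations defined by multiplicities are studied by Qi \cite{Q}. None of these analytic or convex geometric theorems is used in our proofs.

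The nonnegative integers are denoted by $\NN$, the length of an $R$-module $M$ by $\ell_R(M)$, and the positive part of a real function $f$ by $f_+$. We put $f_-=(-f)_+$.

\section{First properties of degree measures}\label{Sec2}

In this section we represent mixed multiplicities as integrals, and we show that the resulting measures are local.

\subsection{Ideals}
Let $\Lambda$ be the set of primes $P$ of $\hat R$ such that $\dim\hat R/P=d$. A model is the normalization $Y$ of the blowup of $L(\hat R/P)$, where $P\in\Lambda$ and $L$ is an $m_R$-primary ideal. The irreducible components $E$ of the closed fiber of $Y$ are projective varieties of dimension $d-1$ over $R/m_R$. The set $V(R)$ consists of the discrete valuations $v_E$ with valuation rings $\cO_{Y,E}$, as $Y$ ranges over all models (\cite{R3}, \cite[Section 1.2]{C3}).

Let $K_2,\ldots,K_d$ be $m_R$-primary ideals and let $v=v_E$. Replacing $L$ with $LK_2\cdots K_d$, we may assume that the $K_j\cO_Y$ are invertible. Define
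$$
d_v(K_2,\ldots,K_d)=\ell_{\hat R_P}(\hat R_P)\,(K_2\cO_Y\cdot\ldots\cdot K_d\cO_Y\cdot E),
$$
where the intersection number is computed over $R/m_R$. It is nonnegative, since the $K_j\cO_Y$ are generated by global sections. By the projection formula it does not depend on $Y$, and it vanishes if $v$ has a center of dimension less than $d-1$ on some model on which the $K_j$ are invertible. In particular it is nonzero for only finitely many $v$.

We use the intersection formula $e_{\hat R/P}(I_1,\ldots,I_d)=-(I_1\cO_Y\cdot\ldots\cdot I_d\cO_Y)$, which holds when all $I_j\cO_Y$ are invertible (\cite{Ram}, \cite[Theorem 5.2]{CM}). Together with the associativity formula \cite[Section 17.4]{HS}, it gives
\begin{equation}\label{eqDeg}
e_R(I,K_2,\ldots,K_d)=\sum_{v\in V(R)}d_v(K_2,\ldots,K_d)\,v(I)
\end{equation}
for every $m_R$-primary ideal $I$.

\begin{Lemma}\label{LemOrth} Let $I$ and $J$ be $m_R$-primary ideals, $M=I+J$, and let $K$ be a tuple of $d-2$ $m_R$-primary ideals. Then
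$$
e_R(I,J,K)-e_R(M,J,K)-e_R(I,M,K)+e_R(M,M,K)=0.
$$
\end{Lemma}

\begin{proof} By (\ref{eqDeg}), the left side is $\sum_v(v(I)-v(M))(d_v(J,K)-d_v(M,K))$. For each $P\in\Lambda$, take a model $Y$ on which $I$, $J$, $M$ and the members of $K$ are invertible. Only the components $E$ of the closed fibers of these models contribute to the sum. Write $I\cO_Y=M\cO_Y(-F)$ and $J\cO_Y=M\cO_Y(-G)$ with $F$ and $G$ effective Cartier divisors. Their supports are disjoint, because $I+J=M$. If $v_E(I)\ne v_E(M)$, then $E$ lies in the support of $F$. Thus $\cO_Y(-G)$ is trivial on $E$, and $d_{v_E}(J,K)=d_{v_E}(M,K)$.
\end{proof}

\subsection{Filtrations}
For $1\le i\le p$ we have $I_i^{\lceil n/i\rceil}\subset I_n$, so that
\begin{equation}\label{eqFek}
\frac{v(I_n)}{n}\le\left(1+\frac pn\right)\frac{v(I_i)}{i}.
\end{equation}
In particular $v(\cI)=\lim_n v(I_n)/n$. For $c>0$ let $\cI^{(c)}=\{I_{\lceil cn\rceil}\}$. The filtration $\cI\vee\cJ$ has $n$-th term $\sum_{i=0}^nI_iJ_{n-i}$. We have
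\begin{equation}\label{eqOps}
v(\cI\cJ)=v(\cI)+v(\cJ),\quad v(\cI^{(c)})=c\,v(\cI),\quad v(\cI\vee\cJ)=\min\{v(\cI),v(\cJ)\}.
\end{equation}

The function $\phi_{\cI}(v)=v(\cI)/v(m_R)$ takes values in $[0,C_{\cI}]$ if $m_R^{C_{\cI}}\subset I_1$. Let $\Omega$ be the closure of the image of the map
$$
V(R)\rightarrow\prod_{\cI}[0,C_{\cI}],\qquad v\mapsto(\phi_{\cI}(v))_{\cI},
$$
the product being over all filtrations. Then $\Omega$ is a compact Hausdorff space. We denote the image of $v$ again by $v$, and the coordinate functions on $\Omega$ again by $\phi_{\cI}$. If $L$ is an $m_R$-primary ideal, then $\phi_L\ge 1$.

Let $\cC$ be the set of all the functions $\phi_{\cI}$, and let $\cD=\cC-\cC$. By (\ref{eqOps}), $\cC$ is closed under sums, positive multiples and minima. It contains $1=\phi_{m_R}$, and it contains $0$ (take $I_n=m_R$ for all $n>0$). So $\cD$ is a vector lattice which contains the constants and separates points. By the Stone Weierstrass theorem, $\cD$ is dense in the space $C(\Omega)$ of continuous functions.

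We say that a sequence $\psi_n\in\cC$ approximates $\cI$ if
$$
\phi_{\cI}\le\psi_n\le\left(1+\frac pn\right)\frac{\phi_{I_p}}{p}\quad\mbox{for all }n,p>0.
$$
The constant sequence $\phi_{\cI}$ and the sequence $\phi_{I_n}/n$ approximate $\cI$. Further, $\phi_{I_n+J_n}/n$ approximates $\cI\vee\cJ$. Indeed, the lower bound is clear, and if $w=v(I_n+J_n)/n$ and $0\le i\le p$, then (\ref{eqFek}) gives
$$
pw=iw+(p-i)w\le\left(1+\frac pn\right)\big(v(I_i)+v(J_{p-i})\big).
$$

\begin{Proposition}\label{PropForm} There is a symmetric multilinear form $e$ on $\cD^d$ such that $e(\phi_{\cI(1)},\ldots,\phi_{\cI(d)})=e_R(\cI(1),\ldots,\cI(d))$ for all filtrations $\cI(j)$. It has the following properties.
\begin{enumerate}
\item[1)] If $f\in\cD$ is nonnegative and $\psi_2,\ldots,\psi_d\in\cC$, then $e(f,\psi_2,\ldots,\psi_d)\ge0$.
\item[2)] If $\psi_{j,n}$ approximates $\cI(j)$ for $1\le j\le d$, then $e(\psi_{1,n},\ldots,\psi_{d,n})$ converges to $e_R(\cI(1),\ldots,\cI(d))$.
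\item[3)] If $f,g\in\cD$ and $fg=0$, then $e(f,g,h_3,\ldots,h_d)=0$ for all $h_j\in\cD$.
\end{enumerate}
\end{Proposition}

\begin{proof} Let $a(n_1,\ldots,n_d)=e_R(I(1)_{n_1},\ldots,I(d)_{n_d})/(n_1\cdots n_d)$. Applying (\ref{eqDeg}) and (\ref{eqFek}) in each argument, we obtain
$$
a(n_1,\ldots,n_d)\le a(p_1,\ldots,p_d)\prod_j\left(1+\frac{p_j}{n_j}\right).
$$
Thus $a$ tends to its infimum when all the $n_j$ tend to infinity. Taking the infimum first over $n_1$ gives
\begin{equation}\label{eqInf}
e_R(\cI(1),\ldots,\cI(d))=\inf_{n_2,\ldots,n_d}\sum_v\frac{d_v(I(2)_{n_2},\ldots,I(d)_{n_d})}{n_2\cdots n_d}\,v(\cI(1)).
\end{equation}
So the left side depends on $\cI(1)$ only through $\phi_{\cI(1)}$, and it is monotone and positively homogeneous in this function. It is symmetric, and additive for products of filtrations, since these properties hold for ideals. It therefore extends to a multilinear form on $\cD^d$ satisfying 1).

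In 2), monotonicity shows that $e(\psi_{1,n},\ldots,\psi_{d,n})$ lies between $e_R(\cI(1),\ldots,\cI(d))$ and $(1+\frac pn)^da(p,\ldots,p)$. Let $n\rightarrow\infty$ and then $p\rightarrow\infty$.

To prove 3), we may assume that the $h_j$ are in $\cC$. Splitting $f$ and $g$ into positive and negative parts, we may also assume that $f,g\ge0$. Write $f-g=\phi_{\cI}-\phi_{\cJ}$. Since $fg=0$, we have $f=\phi_{\cI}-\phi_{\cI\vee\cJ}$ and $g=\phi_{\cJ}-\phi_{\cI\vee\cJ}$. Apply Lemma \ref{LemOrth} to $I_n$, $J_n$ and the $n$-th terms of filtrations representing the $h_j$, divide by $n^d$, and use 2).
\end{proof}

From now on we allow a filtration $\cI$ to stand for $\phi_{\cI}$ as an argument. For $\psi_2,\ldots,\psi_d\in\cC$, the functional $f\mapsto e(f,\psi_2,\ldots,\psi_d)$ is positive on $\cD$, so it extends to a positive functional on $C(\Omega)$. By the Riesz representation theorem, there is a unique positive Radon measure $\mu(\psi_2,\ldots,\psi_d)$ on $\Omega$ such that
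$$
e(f,\psi_2,\ldots,\psi_d)=\int f\,d\mu(\psi_2,\ldots,\psi_d)\quad\mbox{for all }f\in\cD.
$$
We call it the degree measure. It is symmetric, and it extends multilinearly to arguments in $\cD$, with values in signed measures. For ideals, (\ref{eqInf}) shows that
\begin{equation}\label{eqAtoms}
\mu(K_2,\ldots,K_d)=\sum_v d_v(K_2,\ldots,K_d)\,v(m_R)\,\delta_v,
\end{equation}
where $\delta_v$ is the unit mass at $v$.

\begin{Lemma}\label{LemLocal} If $f\in C(\Omega)$, $h,h_3,\ldots,h_d\in\cD$ and $fh=0$, then $\int f\,d\mu(h,h_3,\ldots,h_d)=0$. Consequently, if $h_j,h_j'\in\cD$ agree on an open set $U$ for $2\le j\le d$, then $\mu(h_2,\ldots,h_d)$ and $\mu(h_2',\ldots,h_d')$ agree on $U$.
\end{Lemma}

\begin{proof} Choose $g\in\cD$ with $|g-f|\le\epsilon$, and let $g'=(g-\epsilon)_+-(g+\epsilon)_-\in\cD$. Then $|g'-f|\le2\epsilon$, and $g'$ vanishes wherever $f$ does. So $g'h=0$, and the integral of $g'$ is zero by 3) of Proposition \ref{PropForm}. Let $\epsilon\rightarrow0$. For the second statement, change one argument at a time and test against functions with compact support in $U$.
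\end{proof}

\subsection{The sets $\Sigma(\cK)$}

\begin{Definition} Let $\cK$ be a tuple of $r$ filtrations, where $0\le r\le d-1$, and let $q=d-1-r$. We define $\Sigma(\cK)$ to be the closure in $\Omega$ of the union of the supports of the measures $\mu(\cK,L^{[q]})$, where $L$ ranges over the $m_R$-primary ideals.
\end{Definition}

This set does not change if members of $\cK$ are rescaled.

\begin{Lemma}\label{LemSigma} The support of $\mu(\cK,\psi_1,\ldots,\psi_q)$ is contained in $\Sigma(\cK)$ for all $\psi_j\in\cC$. In particular, $\Sigma(\cK,\cK')\subset\Sigma(\cK)$ for every tuple $\cK'$ of at most $q$ filtrations. If $r=0$, then $\Sigma(\cK)=\Omega$.
\end{Lemma}

\begin{proof} Let $\psi_j=\phi_{\cJ(j)}$ and $\mu_n=\mu(\cK,J(1)_n,\ldots,J(q)_n)$. With $L=J(1)_n\cdots J(q)_n$, multilinearity and positivity give $\mu_n\le\mu(\cK,L^{[q]})$. So $\mu_n$ is supported in $\Sigma(\cK)$. By 2) of Proposition \ref{PropForm}, the measures $n^{-q}\mu_n$ converge to $\mu(\cK,\psi_1,\ldots,\psi_q)$ on the functions in $\cD$. Their masses are then bounded, so they converge weakly, and the limit is supported in the closed set $\Sigma(\cK)$.

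If $v=v_E$ comes from the model $Y$ of $L$, then $L\cO_Y$ is ample on $E$, so $d_v(L^{[d-1]})>0$. The last statement follows from (\ref{eqAtoms}).
\end{proof}

\begin{Proposition}\label{PropIdeals} Suppose that $\cK=(K_1,\ldots,K_r)$ consists of $m_R$-primary ideals. Then $\Sigma(\cK)$ is the closure of the set of $v\in V(R)$ such that, for every nonempty $S\subset\{1,\ldots,r\}$, the center of $v$ on the blowup of $\prod_{j\in S}K_j$ has dimension at least $|S|$.
\end{Proposition}

\begin{proof} By (\ref{eqAtoms}), $\Sigma(\cK)$ is the closure of the set of $v$ such that $d_v(\cK,L^{[q]})>0$ for some $L$. Write $v=v_E$ on a model $Y$ on which the $K_j$ are invertible. Generators of $K_j$ define a morphism $E\rightarrow\PP^{N_j}$ over $R/m_R$. By the Segre embedding, the image of $E$ in $\prod_{j\in S}\PP^{N_j}$ is the center of $v$ on the blowup of $\prod_{j\in S}K_j$. If this image has dimension less than $|S|$ for some $S$, then the product of the first Chern classes of the $K_j\cO_Y$ for $j\in S$ is zero on $E$. Hence $d_v(\cK,L^{[q]})=0$ for all $L$.

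For the converse we use \cite[Theorem A]{CCLMZ}: if $X$ is a closed subvariety of a product of projective spaces over a field and $\sum n_j=\dim X$, then the multidegree of $X$ of type $(n_j)$ is positive if and only if $\sum_{j\in S}n_j\le\dim\pi_S(X)$ for all $S$, where $\pi_S$ is the projection onto the factors in $S$. Let $L$ be an ideal whose model is $Y$. A power of $L\cO_Y$ embeds $E$ in some $\PP^{N_0}$. Apply the theorem to $E\subset\prod_{j=0}^r\PP^{N_j}$ and the type $(q,1,\ldots,1)$. The conditions with $0\in S$ hold because $\pi_S$ is then an embedding, and the others hold by assumption. So $d_v(\cK,L^{[q]})>0$.
\end{proof}

The proposition also covers Noetherian filtrations, since some Veronese subfiltration of such a filtration consists of the powers of an ideal.

\begin{Remark}{\rm Our results apply to graded families which are not decreasing. If $\{I_n\}$ is such a family, then $\{\sum_{j\ge n}I_j\}$ is a filtration which contains it and has the same values $v(\cI)$. Applying 1) of Theorem \ref{ThmKnown}, which is proven for graded families in \cite{C3}, to products of families shows that this replacement preserves all mixed multiplicities.}
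\end{Remark}

\section{Rees's theorem for mixed multiplicities}\label{Sec3}

In this section, suppose that $1\le s\le d$ and that $\cK$ is a tuple of $d-s$ filtrations. We write
$$
e_{\cK}(f_1,\ldots,f_s)=e(f_1,\ldots,f_s,\cK),\qquad \mu_{\cK}(f_2,\ldots,f_s)=\mu(f_2,\ldots,f_s,\cK)
$$
and $e_{\cK}(f)=e_{\cK}(f^{[s]})$. We will use repeatedly the identity
\begin{equation}\label{eqTel}
e_{\cK}(\beta)-e_{\cK}(\alpha)=\sum_{k=0}^{s-1}\int(\beta-\alpha)\,d\mu_{\cK}(\beta^{[k]},\alpha^{[s-1-k]}),
\end{equation}
which follows from multilinearity.

\begin{Theorem}\label{ThmMain} Suppose that $\alpha,\beta,\lambda\in\cC$, that $\alpha\le\beta$, and that $\lambda>0$ on $\Omega$. Then
$$
e_{\cK}(\beta)-e_{\cK}(\alpha)\ge\sum_{j=1}^s\binom sj\int\frac{(\beta-\alpha)^j}{\lambda^{j-1}}\,d\mu_{\cK}(\alpha^{[s-j]},\lambda^{[j-1]}).
$$
Equality holds if $\beta-\alpha$ is a constant multiple of $\lambda$.
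\end{Theorem}

\begin{proof} Let $\rho=(\beta-\alpha)/\lambda\in C(\Omega)$. For $t\ge0$, let $\gamma_t=\min\{\beta,\alpha+t\lambda\}\in\cC$. The functions $\gamma_t$ increase with $t$, we have $\gamma_0=\alpha$, and $\gamma_t=\beta$ for large $t$.

Let $0\le u<t$. On the open set $U_t=\{\rho>t\}$ we have $\gamma_t=\alpha+t\lambda$ and $\gamma_u=\alpha+u\lambda$. By Lemma \ref{LemLocal}, for $0\le k\le s-1$ we have on $U_t$
$$
\mu_{\cK}(\gamma_t^{[k]},\gamma_u^{[s-1-k]})=\mu_{\cK}((\alpha+t\lambda)^{[k]},(\alpha+u\lambda)^{[s-1-k]})\ge\mu_{\cK}((\alpha+u\lambda)^{[s-1]}).
$$
Apply (\ref{eqTel}) to $\gamma_u\le\gamma_t$. The integrand is nonnegative, so we may discard the complement of $U_t$. Since $s\binom{s-1}{j-1}=j\binom sj$, we obtain
\begin{align*}
e_{\cK}(\gamma_t)-e_{\cK}(\gamma_u)&\ge s(t-u)\int_{U_t}\lambda\,d\mu_{\cK}((\alpha+u\lambda)^{[s-1]})\\
&=\sum_{j=1}^s\binom sj\,j\,u^{j-1}(t-u)\int_{U_t}\lambda\,d\mu_{\cK}(\alpha^{[s-j]},\lambda^{[j-1]}).
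\end{align*}
Fix $\delta>0$ and add these inequalities for $u=i\delta$, $t=(i+1)\delta$ and $i\in\NN$. This gives
$$
e_{\cK}(\beta)-e_{\cK}(\alpha)\ge\sum_{j=1}^s\binom sj\int\Big(\sum_{i:\,(i+1)\delta<\rho}j(i\delta)^{j-1}\delta\Big)\lambda\,d\mu_{\cK}(\alpha^{[s-j]},\lambda^{[j-1]}).
$$
The inner sum is a Riemann sum, which converges uniformly on $\Omega$ to $\rho^j$ as $\delta\rightarrow0$. This proves the inequality. The last statement is the binomial theorem.
\end{proof}

For example, if $\cJ\subset\cI$ and $L$ is an $m_R$-primary ideal, then the term $j=s=d$ and (\ref{eqAtoms}) give
$$
e_R(\cJ)-e_R(\cI)\ge\sum_v d_v(L^{[d-1]})\,\frac{(v(\cJ)-v(\cI))^d}{v(L)^{d-1}},
$$
a sum over the Rees valuations of $L$ which lie in $V(R)$.

\begin{Corollary}\label{CorHardy} Suppose that $\lambda\in\cC$ is positive on $\Omega$.
\begin{enumerate}
\item[1)] For all $\beta\in\cC$, we have $e_{\cK}(\beta)\ge\int\beta^s\lambda^{1-s}\,d\mu_{\cK}(\lambda^{[s-1]})$.
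\item[2)] If $s=2$, then $e_{\cK}(f,f)\ge\int f^2\lambda^{-1}\,d\mu_{\cK}(\lambda)$ for all $f\in\cD$. In particular, the bilinear form $e_{\cK}$ is positive semidefinite.
\end{enumerate}
\end{Corollary}

\begin{proof} For 1), take $\alpha=0$. For 2), first suppose that $f=\beta-\alpha\ge0$ with $\alpha,\beta\in\cC$. The left side of Theorem \ref{ThmMain} is $2e_{\cK}(f,\alpha)+e_{\cK}(f,f)$, and the term $j=1$ on the right is $2e_{\cK}(f,\alpha)$. This gives 2) for $f\ge0$. In general, $e_{\cK}(f,f)=e_{\cK}(f_+,f_+)+e_{\cK}(f_-,f_-)$ by 3) of Proposition \ref{PropForm}, and $f^2=f_+^2+f_-^2$.
\end{proof}

\begin{Theorem}\label{ThmRees} Suppose that $\cI$ and $\cJ$ are filtrations such that $\phi_{\cI}\le\phi_{\cJ}$, as is the case when $\cJ\subset\cI$. Then $e_R(\cI^{[s]},\cK)=e_R(\cJ^{[s]},\cK)$ if and only if $\phi_{\cI}=\phi_{\cJ}$ on $\Sigma(\cK)$.
\end{Theorem}

\begin{proof} Let $\alpha=\phi_{\cI}$ and $\beta=\phi_{\cJ}$. Suppose that the multiplicities are equal, and apply Theorem \ref{ThmMain} with $\lambda=\phi_L$ for an $m_R$-primary ideal $L$. All terms on the right are nonnegative, so the term $j=s$ vanishes. Thus the continuous function $\beta-\alpha$ is zero on the support of $\mu_{\cK}(L^{[s-1]})$. Since $L$ is arbitrary, it is zero on $\Sigma(\cK)$. The converse follows from (\ref{eqTel}) and Lemma \ref{LemSigma}.
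\end{proof}

When $s=d$, this is 1) of Theorem \ref{ThmKnown}. When $\cK=m_R^{[d-s]}$, it says that nested filtrations have the same mixed multiplicity $e_R(\cI^{[s]},m_R^{[d-s]})$ if and only if they have the same value at every $v\in V(R)$ whose center on the blowup of $m_R$ has dimension at least $d-s$.

\section{Equality in the Minkowski inequalities}\label{Sec4}

In this section, $\cI$ and $\cJ$ are arbitrary filtrations and $e_i=e_R(\cI^{[i]},\cJ^{[d-i]})$.

\begin{Lemma}\label{LemKernel} Let $\cK$ be a tuple of $d-2$ filtrations and let $f\in\cD$. Then $e_{\cK}(f,f)=0$ if and only if $f=0$ on $\Sigma(\cK)$.
\end{Lemma}

\begin{proof} If $e_{\cK}(f,f)=0$, then by 2) of Corollary \ref{CorHardy}, $f$ vanishes on the support of $\mu_{\cK}(L)$ for every $m_R$-primary ideal $L$. So $f=0$ on $\Sigma(\cK)$. Conversely, write $f=\beta-\alpha$ with $\alpha,\beta\in\cC$. Then $e_{\cK}(f,f)=\int f\,d\mu_{\cK}(\beta)-\int f\,d\mu_{\cK}(\alpha)$, and both measures are supported in $\Sigma(\cK)$ by Lemma \ref{LemSigma}.
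\end{proof}

\begin{Theorem}\label{ThmAF} Suppose that $\cK$ is a tuple of $d-2$ filtrations. Then
$$
e_R(\cI,\cJ,\cK)^2\le e_R(\cI,\cI,\cK)\,e_R(\cJ,\cJ,\cK),
$$
with equality if and only if the restrictions of $\phi_{\cI}$ and $\phi_{\cJ}$ to $\Sigma(\cK)$ are linearly dependent.
\end{Theorem}

\begin{proof} The Gram matrix of $\phi_{\cI}$ and $\phi_{\cJ}$ for the form $e_{\cK}$ is positive semidefinite by Corollary \ref{CorHardy}. So its determinant is nonnegative, and it is zero exactly when $e_{\cK}(f,f)=0$ for some nontrivial linear combination $f$ of the two functions. Now apply Lemma \ref{LemKernel}.
\end{proof}

If $\cK$ consists of ideals, then by Proposition \ref{PropIdeals} this is an explicit condition on the numbers $v(\cI)$ and $v(\cJ)$. In the inequalities 1) of Theorem \ref{ThmMI}, the tuple $\cK$ involves both $\cI$ and $\cJ$. The next theorem separates their roles.

\begin{Theorem}\label{ThmTeissier} Suppose that $1\le i\le d-1$ and $e_i>0$. Then the following are equivalent.
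\begin{enumerate}
\item[1)] $e_i^2=e_{i-1}e_{i+1}$.
\item[2)] There exists $c>0$ such that $\phi_{\cI}\ge c\,\phi_{\cJ}$ on $\Sigma(\cI^{[i-1]})$ and $\phi_{\cI}\le c\,\phi_{\cJ}$ on $\Sigma(\cJ^{[d-i-1]})$.
\end{enumerate}
When they hold, $c=e_i/e_{i-1}$.
\end{Theorem}

\begin{proof} Let $a=i-1$, $b=d-i-1$ and $\cK=(\cI^{[a]},\cJ^{[b]})$. Since $e_{\cK}(\cI,\cJ)=e_i>0$, neither $\phi_{\cI}$ nor $\phi_{\cJ}$ vanishes identically on $\Sigma(\cK)$. By Theorem \ref{ThmAF}, 1) is therefore equivalent to the existence of $c>0$ such that
\begin{equation}\label{eqProp}
\phi_{\cI}=c\,\phi_{\cJ}\mbox{ on }\Sigma(\cK).
\end{equation}
Integrating (\ref{eqProp}) against $\mu_{\cK}(\cJ)$ gives $e_i=c\,e_{i-1}$. By Lemma \ref{LemSigma} we have $\Sigma(\cK)\subset\Sigma(\cI^{[a]})\cap\Sigma(\cJ^{[b]})$, so 2) implies (\ref{eqProp}) with the same $c$.

Now suppose that (\ref{eqProp}) holds. Put $\phi=\phi_{\cI}$, $\psi=c\,\phi_{\cJ}$, $\alpha=\min\{\phi,\psi\}$ and $f=\psi-\alpha\ge0$. For $0\le k\le b+1$, let
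$$
g_k=e(f,\psi^{[k]},\alpha^{[b+1-k]},\phi^{[a]})\ge0.
$$
For $k\le b$, Corollary \ref{CorHardy} gives $g_{k+1}-g_k=e(f,f,\psi^{[k]},\alpha^{[b-k]},\phi^{[a]})\ge0$. Also $g_{b+1}=0$, because $f$ vanishes on $\Sigma(\cK)$, which contains the support of $\mu(\psi^{[b+1]},\phi^{[a]})$. Hence all the $g_k$ are zero. By (\ref{eqTel}),
$$
e(\psi^{[b+2]},\phi^{[a]})-e(\alpha^{[b+2]},\phi^{[a]})=g_0+\cdots+g_{b+1}=0.
$$
Theorem \ref{ThmRees}, applied with the fixed tuple $\cI^{[a]}$, shows that $\psi=\alpha$ on $\Sigma(\cI^{[a]})$. That is, $\phi\ge\psi$ on this set. Interchanging $(\phi,a)$ and $(\psi,b)$ gives $\phi\le\psi$ on $\Sigma(\cJ^{[b]})$.
\end{proof}

Mixed multiplicities of $m_R$-primary ideals are positive, so Proposition \ref{PropIdeals} gives the following.

\begin{Corollary}\label{CorIdeals} Suppose that $I$ and $J$ are $m_R$-primary ideals, $e_j=e_R(I^{[j]},J^{[d-j]})$ and $1\le i\le d-1$. Then $e_i^2=e_{i-1}e_{i+1}$ if and only if there exists $c>0$ such that both of the following hold.
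\begin{enumerate}
\item[1)] $v(I)\ge c\,v(J)$ for all $v\in V(R)$ whose center on the blowup of $I$ has dimension at least $i-1$.
\item[2)] $v(I)\le c\,v(J)$ for all $v\in V(R)$ whose center on the blowup of $J$ has dimension at least $d-i-1$.
\end{enumerate}
\end{Corollary}

When $d=2$, both conditions apply to all $v\in V(R)$, and we recover the theorem of Teissier and of Rees and Sharp.

\begin{Example}\label{Ex}{\rm Let $R=k[[x,y,z,w]]$ with $k$ a field, $I=(x^2,y,z,w)$ and $J=(x,y^2,z,w)$. If $v(I)<v(J)$, then $v(y)$ is strictly smaller than $v(x)$, $v(z)$ and $v(w)$, so the center of $v$ on the blowup of $I$ is a point. The same holds with $I$ and $J$ interchanged. Thus Corollary \ref{CorIdeals} applies with $i=2$ and $c=1$. In fact $(e_0,\ldots,e_4)=(2,1,1,1,2)$. Neither of $I$ and $J$ contains the other, and no powers of them have the same integral closure.}
\end{Example}

\section{Stability of the Minkowski inequalities}\label{Sec5}

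In this section, suppose that $2\le s\le d$, that $\cK$ is a tuple of $d-s$ filtrations, and that $e_{\cK}(\cI)$ and $e_{\cK}(\cJ)$ are positive. We put
$$
\phi=\frac{\phi_{\cI}}{e_{\cK}(\cI)^{1/s}},\qquad\psi=\frac{\phi_{\cJ}}{e_{\cK}(\cJ)^{1/s}},\qquad A=A_{\cK}(\cI,\cJ)=1-e_{\cK}(\min\{\phi,\psi\}).
$$
Then $e_{\cK}(\phi)=e_{\cK}(\psi)=1$ and $0\le A\le1$. By Theorem \ref{ThmRees}, $A=0$ if and only if $\phi=\psi$ on $\Sigma(\cK)$. If $s=d$ and $e_R(\cI)=e_R(\cJ)=1$, then $A=1-e_R(\cI\vee\cJ)$. If moreover $\dim N(\hat R)<d$, then $A$ controls the symmetric difference of the filtrations. Indeed, with $\cI\vee\cJ=\{M_n\}$,
$$
\ell_R\big((I_n+J_n)/(I_n\cap J_n)\big)\le\ell_R(M_n/I_n)+\ell_R(M_n/J_n)=2A\frac{n^d}{d!}+o(n^d).
$$

\subsection{Two elementary lemmas}
For $p,q\ge0$ and $\theta,t\in[0,1]$, let $G_\theta(p,q)=p^\theta q^{1-\theta}$ and
$$
H_t(p,q)=\big(tp^{\frac1s}+(1-t)q^{\frac1s}\big)^s=\sum_{i=0}^s\binom si t^i(1-t)^{s-i}G_{i/s}(p,q).
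$$
Each of these functions $G$ is continuous, concave, nondecreasing in each variable and homogeneous of degree one, and has $G(1,1)=1$. For $0\le A\le 1$, define
$$
\Psi_G(A)=\max\{G(P,Q)+G(1-P,1-Q)\mid 0\le Q\le P\le1,\ P-Q=A\}.
$$
This is a continuous function of $A$.

\begin{Lemma}\label{LemTwo} Let $G$ be one of the above functions. Suppose that $\nu$ is a positive measure and $p,q$ are nonnegative measurable functions such that $\int p\,d\nu\le1$, $\int q\,d\nu\le1$ and $\int\min\{p,q\}\,d\nu\le1-A$. Then $\int G(p,q)\,d\nu\le\Psi_G(A)$.
\end{Lemma}

\begin{proof} Let $U=\{p>q\}$, $Q=\int_Uq\,d\nu$ and $P=1-\int_{U^c}p\,d\nu$. Then $P-Q\ge A$, $\int_Up\,d\nu\le P$ and $\int_{U^c}q\,d\nu\le1-Q$. Jensen's inequality on $U$ and on $U^c$ gives
$$
\int G(p,q)\,d\nu\le G(P,Q)+G(1-P,1-Q).
$$
For fixed $Q$, the right side is a concave function of $P$ which attains its maximum $1$ at $P=Q$. So it does not decrease when $P$ is replaced with $Q+A$.
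\end{proof}

The bound for $G_\theta$ in the next lemma is a known inequality of Pinsker type \cite{G}. We include a proof.

\begin{Lemma}\label{LemPinsker} We have $\Psi_{G_{1/2}}(A)=\sqrt{1-A^2}$,
$$
\Psi_{G_\theta}(A)\le1-2\theta(1-\theta)A^2\quad\mbox{and}\quad\Psi_{H_t}(A)\le1-\frac{2(s-1)}{s}t(1-t)A^2.
$$
In both inequalities, the difference of the two sides is $O(A^4)$ as $A\rightarrow0$.
\end{Lemma}

\begin{proof} The Cauchy Schwarz inequality gives
$$
\big(\sqrt{PQ}+\sqrt{(1-P)(1-Q)}\big)^2\le(P+1-Q)(Q+1-P)=1-A^2,
$$
with equality when $P+Q=1$. This proves the first formula.

Let $0<\theta<1$. There is a constant $\kappa>0$ such that $x^\theta=\kappa\int_0^\infty\frac{x}{x+\tau}\tau^{\theta-1}d\tau$ for $x>0$. Differentiating twice at $x=1$ gives $\kappa\int_0^\infty\tau^\theta(1+\tau)^{-3}d\tau=\theta(1-\theta)/2$. Subtracting the formula for $x^\theta$ from its tangent at $x=1$ and putting $x=p/q$, we find
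$$
\theta p+(1-\theta)q-G_\theta(p,q)=\kappa\int_0^\infty\frac{(p-q)^2}{p+\tau q}\,\frac{\tau^\theta}{(1+\tau)^2}\,d\tau
$$
for $p,q>0$. Add this identity for $(P,Q)$ and for $(1-P,1-Q)$, and use
$$
\frac1{P+\tau Q}+\frac1{(1-P)+\tau(1-Q)}\ge\frac4{1+\tau}.
$$
We obtain $1-G_\theta(P,Q)-G_\theta(1-P,1-Q)\ge2\theta(1-\theta)(P-Q)^2$. This extends by continuity to the boundary values of $P$, $Q$ and $\theta$. The bound for $H_t$ follows, since $\sum_i\binom si t^i(1-t)^{s-i}i(s-i)=s(s-1)t(1-t)$.

Finally, for $P=(1+A)/2$ and $Q=(1-A)/2$, Taylor expansion gives $G_\theta(P,Q)+G_\theta(1-P,1-Q)=1-2\theta(1-\theta)A^2+O(A^4)$ for every $\theta$. This proves the last statement for $G_\theta$ and for $H_t$.
\end{proof}

\subsection{The stability theorem}

\begin{Theorem}\label{ThmStab} Let $A=A_{\cK}(\cI,\cJ)$.
\begin{enumerate}
\item[1)] For $1\le i\le s-1$,
$$
\frac{e_{\cK}(\cI^{[i]},\cJ^{[s-i]})}{e_{\cK}(\cI)^{\frac is}\,e_{\cK}(\cJ)^{\frac{s-i}s}}\le\Psi_{G_{i/s}}(A)\le1-\frac{2i(s-i)}{s^2}A^2.
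$$
\item[2)] With $t=e_{\cK}(\cI)^{\frac1s}/\big(e_{\cK}(\cI)^{\frac1s}+e_{\cK}(\cJ)^{\frac1s}\big)$,
$$
\frac{e_{\cK}(\cI\cJ)}{\big(e_{\cK}(\cI)^{\frac1s}+e_{\cK}(\cJ)^{\frac1s}\big)^s}\le\Psi_{H_t}(A)\le1-\frac{2(s-1)}{s}t(1-t)A^2.
$$
\end{enumerate}
Each of these quotients is equal to $1$ if and only if $\phi=\psi$ on $\Sigma(\cK)$.
\end{Theorem}

\begin{proof} The quotients are $e_{\cK}(\phi^{[i]},\psi^{[s-i]})$ and $e_{\cK}(t\phi+(1-t)\psi)$. The second inequality in each line is Lemma \ref{LemPinsker}. If $\phi=\psi$ on $\Sigma(\cK)$, then the quotients are equal to $1$ by Lemma \ref{LemSigma}. The converse will follow from the inequalities, which force $A=0$.

It remains to prove the first inequality in each line. By 1) of Proposition \ref{PropForm}, $e$ is continuous on $\cC^d$ for the uniform norm. We may therefore replace $\phi$ and $\psi$ with the normalizations of $\phi+\epsilon$ and $\psi+\epsilon$ and let $\epsilon\rightarrow0$. So we assume that $\phi$ and $\psi$ are positive on $\Omega$. Let $\alpha=\min\{\phi,\psi\}$, $p=\phi^s$ and $q=\psi^s$. In each case we construct a measure $\nu$ to which Lemma \ref{LemTwo} applies.

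For 2), let $\lambda=t\phi+(1-t)\psi$ and $\nu=\lambda^{1-s}\mu_{\cK}(\lambda^{[s-1]})$. Then $\int H_t(p,q)\,d\nu=e_{\cK}(\lambda)$. By 1) of Corollary \ref{CorHardy}, the integrals of $p$, $q$ and $\min\{p,q\}=\alpha^s$ are at most $e_{\cK}(\phi)=1$, $e_{\cK}(\psi)=1$ and $e_{\cK}(\alpha)=1-A$ respectively. So Lemma \ref{LemTwo} gives 2).

For 1), let $l=s-1-i$, $\mu=\mu_{\cK}(\phi^{[i]},\psi^{[l]})$ and $\nu=\phi^{-i}\psi^{-l}\mu$. Then
$$
\int G_{i/s}(p,q)\,d\nu=\int\psi\,d\mu=e_{\cK}(\phi^{[i]},\psi^{[s-i]}).
$$
Applying 1) of Corollary \ref{CorHardy} with the fixed tuples $(\phi^{[i]},\cK)$ and $(\psi^{[l]},\cK)$ gives
$$
\int p\,d\nu=\int\frac{\phi^{l+1}}{\psi^l}\,d\mu\le e_{\cK}(\phi)=1,\qquad\int q\,d\nu=\int\frac{\psi^{i+1}}{\phi^i}\,d\mu\le e_{\cK}(\psi)=1.
$$
We must still show that $\int\alpha^s\,d\nu\le e_{\cK}(\alpha)$. Let $u=(\alpha/\phi)^i$ and $w=(\alpha/\psi)^l$. At each point of $\Omega$, one of $u$ and $w$ is equal to $1$. So $uw=(u-1)+(w-1)+1$, and
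\begin{equation}\label{eqSplit}
\int\alpha^s\,d\nu=\int\alpha(u-1)\,d\mu+\int\alpha(w-1)\,d\mu+\int\alpha\,d\mu.
\end{equation}
We have $(u-1)(\psi-\alpha)=0$. By Lemma \ref{LemLocal}, we may replace $\mu$ with $\mu_{\cK}(\phi^{[i]},\alpha^{[l]})$ in the first integral on the right. Then 1) of Corollary \ref{CorHardy}, with the fixed tuple $(\alpha^{[l]},\cK)$, gives
$$
\int\alpha(u-1)\,d\mu=\int\Big(\frac{\alpha^{i+1}}{\phi^i}-\alpha\Big)\,d\mu_{\cK}(\phi^{[i]},\alpha^{[l]})\le e_{\cK}(\alpha)-e_{\cK}(\alpha^{[l+1]},\phi^{[i]}).
$$
In the same way,
$$
\int\alpha(w-1)\,d\mu\le e_{\cK}(\alpha)-e_{\cK}(\alpha^{[i+1]},\psi^{[l]}).
$$
For the third integral, write $\phi=\alpha+(\phi-\alpha)$ and $\psi=\alpha+(\psi-\alpha)$ and expand. Since $(\phi-\alpha)(\psi-\alpha)=0$, the terms which contain both differences vanish by 3) of Proposition \ref{PropForm}. Thus
$$
\int\alpha\,d\mu=e_{\cK}(\alpha,\phi^{[i]},\psi^{[l]})=e_{\cK}(\alpha^{[l+1]},\phi^{[i]})+e_{\cK}(\alpha^{[i+1]},\psi^{[l]})-e_{\cK}(\alpha).
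$$
Substituting these three formulas into (\ref{eqSplit}) gives $\int\alpha^s\,d\nu\le e_{\cK}(\alpha)=1-A$. Now 1) follows from Lemma \ref{LemTwo}.
\end{proof}

The case $s=d$ gives (\ref{eqIntro}) and strengthens the inequalities 2), 3) and 4) of Theorem \ref{ThmMI}. The case $s=2$ gives
$$
e_R(\cI,\cJ,\cK)^2\le\big(1-A_{\cK}(\cI,\cJ)^2\big)\,e_R(\cI,\cI,\cK)\,e_R(\cJ,\cJ,\cK),
$$
which strengthens the inequalities 1).

\subsection{Optimality}

\begin{Proposition}\label{PropOpt} Let $R=k[[z_1,\ldots,z_d]]$ with $k$ a field, and let $s=d$. Fix $A_0\in[0,1]$, and let $G$ be $G_{i/d}$ with $1\le i\le d-1$, or $H_t$ with $0<t<1$. Then there is a sequence of pairs of monomial filtrations whose asymmetries tend to $A_0$, and for which the quotient in Theorem \ref{ThmStab} corresponding to $G$ tends to $\Psi_G(A_0)$. In particular, the constants multiplying $A^2$ in Theorem \ref{ThmStab} cannot be increased when $s=d$.
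\end{Proposition}

\begin{proof} Let $N$ be a large integer, $\epsilon=N^{1-d}$ and $\delta=N^{-1}$. For $a=(a_1,a_2)$ with positive entries, consider the simplices
\begin{align*}
T_1(a_1)&=\{x\in\RR_{\ge0}^d\mid\epsilon x_1+x_2+\cdots+x_d<a_1\},\\
T_2(a_2)&=\{x\in\RR_{\ge0}^d\mid x_1+\delta(x_2+\cdots+x_d)<a_2\}.
\end{align*}
The volume of $T_j(a_j)$ is $N^{d-1}a_j^d/d!$, and $T_1(a_1)\cap T_2(a_2)$ is bounded independently of $N$. Let $\Gamma(a)$ be the complement of their union in $\RR^d_{\ge0}$, which is convex. Let $\cI(a)$ be the filtration whose $n$-th term is generated by the monomials with exponents in $n\Gamma(a)$. Counting monomials and using the volume $=$ multiplicity formula, we get
\begin{equation}\label{eqVol}
e_R(\cI(a))=N^{d-1}(a_1^d+a_2^d)+O(1)\quad\mbox{as }N\rightarrow\infty.
\end{equation}

Let $\mathbf e_1,\ldots,\mathbf e_d$ be the standard basis of $\RR^d$. On the cone $\delta<a_2/a_1<1/\epsilon$, the vertices of $\Gamma(a)$ are
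$$
\frac{a_1}{\epsilon}\mathbf e_1,\qquad\frac{a_2}{\delta}\mathbf e_j,\qquad\frac{(a_2-\delta a_1)\mathbf e_1+(a_1-\epsilon a_2)\mathbf e_j}{1-\epsilon\delta}\qquad(2\le j\le d).
$$
They depend linearly on $a$, so $\Gamma(a+b)=\Gamma(a)+\Gamma(b)$ on this cone. Since $v(\cI(a))$ is the minimum of $\sum x_jv(z_j)$ over $\Gamma(a)$, the function $\phi_{\cI(a)}$ is additive and homogeneous in $a$ there.

Fix $0<Q\le P<1$, and let $a=(P^{\frac1d},(1-P)^{\frac1d})$ and $b=(Q^{\frac1d},(1-Q)^{\frac1d})$. Both lie in the cone for large $N$. Apply (\ref{eqVol}) to the positive combinations of $a$ and $b$ and compare coefficients. We find that
$$
\lim_{N\rightarrow\infty}N^{1-d}e_R(\cI(a)^{[j]},\cI(b)^{[d-j]})=G_{j/d}(P,Q)+G_{j/d}(1-P,1-Q)
$$
for $0\le j\le d$. For $j=0$ and $j=d$ this limit is $1$.

The $n$-th term of $\cI(a)\vee\cI(b)$ contains all monomials with exponents in $n\Gamma(a)\cup n\Gamma(b)$. The complement of $\Gamma(a)\cup\Gamma(b)$ is contained in the union of $T_1(b_1)$, $T_2(a_2)$ and a set which is bounded independently of $N$. On the other hand, $\cI(a)\vee\cI(b)\subset\cI((b_1,a_2))$. These two facts give
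$$
\lim_{N\rightarrow\infty}N^{1-d}e_R(\cI(a)\vee\cI(b))=Q+1-P.
$$
The factors which normalize $\cI(a)$ and $\cI(b)$ are both asymptotic to $N^{\frac{d-1}d}$. By monotonicity and homogeneity of the multiplicity, the asymmetry of the pair tends to $P-Q$.

Rescaling $\cI(a)$ changes neither the asymmetry nor the normalized functions, and produces any prescribed value of $t$. The quotient corresponding to $G$ then tends to $G(P,Q)+G(1-P,1-Q)$. Now let $(P,Q)$ approach a point at which the maximum defining $\Psi_G(A_0)$ is attained, and take a diagonal sequence. The last statement follows from the last statement of Lemma \ref{LemPinsker}.
\end{proof}

\begin{thebibliography}{CCLMZ}
\bibitem[AF]{AF} The equality cases of the Aleksandrov--Fenchel inequality, preprint, arXiv:2612.11359.
\bibitem[BT]{BT} E. Bedford and B.A. Taylor, A new capacity for plurisubharmonic functions, Acta Math. 149 (1982), 1--40.
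\bibitem[Bh]{Bh} P.B. Bhattacharya, The Hilbert function of two ideals, Proc. Cambridge Philos. Soc. 53 (1957), 568--575.
\bibitem[BLQ]{BLQ} H. Blum, Y. Liu and L. Qi, Convexity of multiplicities of filtrations on local rings, Compos. Math. 160 (2024), arXiv:2208.04902.
\bibitem[BFJ]{BFJ} S. Boucksom, C. Favre and M. Jonsson, Valuations and plurisubharmonic singularities, Publ. Res. Inst. Math. Sci. 44 (2008), 449--494.
\bibitem[CCLMZ]{CCLMZ} F. Castillo, Y. Cid-Ruiz, B. Li, J. Monta\~no and N. Zhang, When are multidegrees positive?, Adv. Math. 374 (2020), 107382.
\bibitem[CRM]{CRM} Y. Cid-Ruiz and J. Monta\~no, Mixed multiplicities of graded families of ideals, J. Algebra 590 (2022), 394--412.
\bibitem[C1]{C1} S.D. Cutkosky, Mixed multiplicities of divisorial filtrations, Adv. Math. 358 (2019), arXiv:1905.01508.
\bibitem[C2]{C2} S.D. Cutkosky, The Minkowski equality of filtrations, Adv. Math. 388 (2021), arXiv:2007.06025.
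\bibitem[C3]{C3} S.D. Cutkosky, Multiplicities of graded families of ideals on Noetherian local rings, arXiv:2603.06844.
\bibitem[CM]{CM} S.D. Cutkosky and J. Monta\~no, Multiplicities and degree functions in local rings via intersection products, 2025. Theorem 5.2 is restated as \cite[Theorem 1.5]{C3}.
\bibitem[CSS]{CSS} S.D. Cutkosky, P. Sarkar and H. Srinivasan, Mixed multiplicities of filtrations, Trans. Amer. Math. Soc. 372 (2019), 6183--6211.
\bibitem[FMP]{FMP} A. Figalli, F. Maggi and A. Pratelli, A refined Brunn--Minkowski inequality for convex sets, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 2511--2519.
\bibitem[FJ]{FJ} T.H. Freitas and V.H. Jorge P\'erez, Mixed multiplicities and Rees theorems for graded families and their converses, arXiv:2609.23202.
\bibitem[G]{G} G.L. Gilardoni, On Pinsker's and Vajda's type inequalities for Csisz\'ar's $f$-divergences, IEEE Trans. Inform. Theory 56 (2010), 5377--5386.
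\bibitem[HS]{HS} C. Huneke and I. Swanson, Integral Closure of Ideals, Rings, and Modules, Cambridge University Press, 2006.
\bibitem[Ka]{Ka} D. Katz, Note on multiplicity, Proc. Amer. Math. Soc. 104 (1988), 1021--1026.
\bibitem[KK]{KK} K. Kaveh and A.G. Khovanskii, Convex bodies and multiplicities of ideals, Proc. Steklov Inst. Math. 286 (2014), 268--284.
\bibitem[KT]{KT} A. Khovanskii and V. Timorin, On the theory of coconvex bodies, Discrete Comput. Geom. 52 (2014), 806--823.
\bibitem[Q]{Q} L. Qi, On the geometry of spaces of filtrations on local rings, arXiv:2409.01705.
\bibitem[Ram]{Ram} C.P. Ramanujam, On a geometric interpretation of multiplicity, Invent. Math. 22 (1973), 63--67.
\bibitem[R1]{R1} D. Rees, $\mathcal A$-transforms of local rings and a theorem on multiplicities of ideals, Proc. Cambridge Philos. Soc. 57 (1961), 8--17.
\bibitem[R2]{R2} D. Rees, Degree functions in local rings, Proc. Cambridge Philos. Soc. 57 (1961), 1--7.
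\bibitem[R3]{R3} D. Rees, Izumi's theorem, in Commutative Algebra, Springer, 1989, 407--416.
\bibitem[RS]{RS} D. Rees and R.Y. Sharp, On a theorem of B. Teissier on multiplicities of ideals in local rings, J. London Math. Soc. 18 (1978), 449--463.
\bibitem[Sch]{Sch} R. Schneider, Convex Bodies: The Brunn--Minkowski Theory, second edition, Cambridge University Press, 2014.
\bibitem[SvH]{SvH} Y. Shenfeld and R. van Handel, The extremals of the Alexandrov--Fenchel inequality for convex polytopes, Acta Math. 231 (2023), 89--204.
\bibitem[T1]{T1} B. Teissier, Cycles \'evanescents, sections planes et conditions de Whitney, Ast\'erisque 7--8 (1973), 285--362.
\bibitem[T2]{T2} B. Teissier, Sur une in\'egalit\'e \`a la Minkowski pour les multiplicit\'es, Ann. of Math. 106 (1977), 38--44.
\bibitem[T3]{T3} B. Teissier, On a Minkowski-type inequality for multiplicities II, in C.P. Ramanujam: A Tribute, Springer, 1978, 347--361.
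\bibitem[X]{X} Y. Xing, Continuity of the complex Monge--Amp\`ere operator, Proc. Amer. Math. Soc. 124 (1996), 457--467.
\end{thebibliography}
\end{document}
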